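\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}
\begin{center}
\textbf{\Large A two-sided diagnostic for the absolute accuracy\\ of Euler codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Three passive tracers, which need not be computed exactly, give upper and lower bounds on the $L^2$ error of any numerical solution of the incompressible Euler equations. The bounds provide an absolute scale for the test of Doering, Gibbon and Holm. The norms and the families of tracers for which that test measures the error are determined.
\end{abstract}

Solutions of the three-dimensional incompressible Euler equations generate very small scales, and recent preprints construct smooth data that become singular in finite time \cite{blowup}. It is therefore important to know how far a computed flow lies from the true one. Doering, Gibbon and Holm \cite{DGH} proposed to rank codes by comparing different evaluations of $\mathcal B=\nabla q\times\nabla\theta$, where $\theta$ is a tracer and $q$ its potential vorticity. They left open whether the discrepancy has a natural scale; see also \cite{GH}. Rigorous a posteriori estimates \cite{CCRT,MP} bound the error from above by the residual of the equations, but no Sobolev norm of the residual can bound it on both sides (see the Appendix). We show that a quantity built from tracers does. To our knowledge this is the first two-sided error estimate with computable constants for these equations; related results are discussed in \cite{related}.

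On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ the equations read
\begin{equation}\label{euler}
\partial_tu+\PP(u\cdot\nabla u)=0,\qquad u=\PP u,\qquad u(\cdot,0)=u_0,
\end{equation}
where $\PP$ is the orthogonal projection onto divergence-free fields of zero mean. The datum $u_0$ is smooth and $\omega_0=\curl u_0$. We write $\|\cdot\|$ for the $L^2$ norm, use the operator norm for matrices, and denote the supremum over $[0,T]$ by a bar. A \emph{solution} is any weak solution that is weakly continuous in $L^2$ and satisfies $\|u(t)\|\le\|u_0\|$. Thus $T$ may lie beyond a singular time.

Let $v$ be the computed velocity, and let $\theta=(\theta_1,\theta_2,\theta_3)$ be three computed tracers, or labels, with $\theta(x,0)=x$ and $\theta-x$ periodic. All computed fields are taken to be smooth in $x$, and continuous and piecewise smooth in $t$. They may come from any scheme, and the residual $r=\partial_t\theta+v\cdot\nabla\theta$ need not vanish. The potential vorticities carried by the labels are the components of $q=\omega_0(\theta)$. Weber's formula \cite{weber} now produces a second velocity,
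\begin{equation}\label{w}
w=\PP\sum_ju_{0j}(\theta)\nabla\theta_j,\qquad
\Omega=\curl w=q_1\nabla\theta_2\times\nabla\theta_3+\mbox{cyclic}.
\end{equation}
The unknown error is $e=\|v-u\|$, and the diagnostic is $\eta=\|v-w\|$. The computed fields also determine
\begin{equation}\label{const}
\begin{gathered}
\lambda=\tfrac12\|\nabla w+\nabla w^{T}\|_\infty,\qquad b=\|\Omega\|_\infty,\qquad
\rho=\Big\|\sum_j(q\times r)_j\nabla\theta_j\Big\|,\\
K=\exp\int_0^T(\lambda+b)\,dt .
\end{gathered}
\end{equation}
The main result, proved with all the others in the Appendix, is that \emph{for every computed pair $(v,\theta)$ and every solution $u$ on $[0,T]$,}
\begin{equation}\label{encl}
|e(t)-\eta(t)|\le y(t):=\int_0^t(b\eta+\rho)(s)\,\exp\Big(\int_s^t\lambda\Big)\,ds,
\end{equation}
\emph{and}
\begin{equation}\label{main}
K^{-1}\bar\eta-\int_0^T\rho\,dt\ \le\ \bar e\ \le\ K\Big(\bar\eta+\int_0^T\rho\,dt\Big).
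\end{equation}
No smallness is assumed, and no derivative of $v$ appears. If the labels are advected exactly, then $\rho=0$ and $\bar\eta$ is within a factor $K$ of $\bar e$. In that case $K$ stays bounded as long as $v=\PP v$ stays bounded in $H^3$.

Some control of the tracers is needed, since the pair $v=u_0$, $\theta=x$ has $\eta=0$. However, the remainder in (\ref{main}) disappears if particle errors are counted as part of the error. Let $X(a,t)$ be computed particle positions, with $X-a$ periodic, and put
\[
Y(a,t)=a+\int_0^tv(X(a,s),s)\,ds,\qquad \chi=\|X-Y\|,\qquad d=\|X-\Phi\|.
\]
Here $\Phi$ is the exact particle map of $v$ or, if $u$ is smooth, that of $u$. Write $\ell=\|\nabla v\|_\infty$ and $J=\|\det\nabla Y\|_\infty$. \emph{Suppose that $\det\nabla Y>0$, and use $\theta=Y^{-1}$ in (\ref{w}). Then for every constant $\gamma>0$,}
\begin{equation}\label{part}
K_\gamma^{-1}\ \overline{\eta+\gamma\chi}\ \le\ \overline{e+\gamma d}\ \le\ K_\gamma\ \overline{\eta+\gamma\chi},
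\end{equation}
\emph{where $K_\gamma=K\exp\int_0^T(\ell+\gamma+b\ell J^{1/2}/\gamma)\,dt$.} No computed field is differentiated in time here.

We can now calibrate the test in \cite{DGH}. Suppose that $v=\PP v$, that $v(\cdot,0)=u_0$, and that advection by $v$ is exact. Let $\vartheta_1,\dots,\vartheta_N$ be advected markers with smooth periodic gradients, and let $Q_n$ be advected from the initial value $\omega_0\cdot\nabla\vartheta_n$. The test compares $\mathcal B_n=\nabla Q_n\times\nabla\vartheta_n$ with the field $\mathcal B_n^*$ obtained on replacing $Q_n$ by $\curl v\cdot\nabla\vartheta_n$; its other comparison holds identically under exact advection. The discrepancy is
\begin{equation}\label{D}
D_n=\mathcal B_n^*-\mathcal B_n=\curl\big(G_n\curl(v-w)\big),\qquad G_n=\nabla\vartheta_n\otimes\nabla\vartheta_n .
\end{equation}
Put $D=\sum_nD_n$ and $G=\sum_nG_n$.

Take first the three labels as markers. Let $\tilde D$ have components $D\cdot\nabla\theta_j$, regarded as functions of $a=\theta$, and put $\beta=\|\Delta_a^{-1}\tilde D\|$. \emph{If $\kappa$ bounds both $\nabla\theta$ and its inverse matrix, then}
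\begin{equation}\label{scale}
(\kappa K)^{-1}\bar\beta\le\bar e\le\kappa K\bar\beta .
\end{equation}
So the natural scale of the discrepancy is its $H^{-2}$ norm, which is equivalent to the velocity error.

For general markers let $\mathcal D_s$ be the supremum over $[0,T]$ of either $\sum_n\|D_n\|_{H^s}$ or $\|D\|_{H^s}$. Say that $\mathcal D_s$ \emph{measures the error} if there is an integer $k$ with the following property. For all $T$ and $M$ there is a constant $C$ such that $C^{-1}\bar e\le\mathcal D_s\le C\bar e$ whenever $\|v(t)\|_{C^k}\le M$ on $[0,T]$. \emph{Then, for every $u_0$,}
\begin{equation}\label{iff}
\mathcal D_s\mbox{ \emph{measures the error}}\iff
\begin{cases}s=-2,\mbox{ \emph{and}}\\ \mbox{\emph{the} }\nabla\vartheta_n(x,0)\mbox{ \emph{span} }\mathbb R^3\mbox{ \emph{at every} }x.\end{cases}
\end{equation}
The least number of markers is therefore three. It is four if the markers themselves are periodic. With one marker, or two periodic ones, there is always a smooth $v\ne u$, on a short time interval, for which every $D_n$ vanishes identically.

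These facts lead to the following procedure\,:
\begin{enumerate}
\item Along with $v$, compute either the three labels $\theta$ or the particle positions $X$.
\item Form $w$ from (\ref{w}), and record $\eta$ and the quantities in (\ref{const}).
\item Read off the accuracy\,:
\begin{enumerate}
\item at time $t$ the error lies between $\eta-y$ and $\eta+y$\,;
\item over the whole run it obeys (\ref{main}), or (\ref{part}) if particles are used.
\end{enumerate}
\item To exclude a singularity in $[0,T]$, check that
\begin{equation}\label{cert}
c_0\|u_0\|_{H^3}^{5/6}\int_0^Ty(t)^{1/6}\exp\Big(c_1\int_0^t\|\nabla w\|_\infty\Big)\,dt<1,
\end{equation}
where $c_0$ and $c_1$ are absolute constants.
\end{enumerate}
The last step follows the idea of \cite{CCRT,MP}. Those criteria need the residual in $H^m$, $m>5/2$, and have an $H^{m+1}$ norm in the exponent. Condition (\ref{cert}) needs only $L^2$ defects and a Lipschitz norm \cite{BGT}. Conversely, if $u$ is smooth on $[0,T]$, it is eventually met by any sequence of runs with $\bar e+\int\rho\to0$ and $\int\|\nabla w\|_\infty$ bounded.

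The factor $K$ can be large, and an unstable shear flow shows that its exponential growth cannot be avoided in the upper bound. The gap between the two bounds can nevertheless be closed by repeating the construction. Put $w_0=v$, and let $w_n$ be the field (\ref{w}) for labels advected exactly by $w_{n-1}$. \emph{With $\lambda$ and $b$ replaced by their largest values over $w_1,\dots,w_n$,}
\begin{equation}\label{iter}
\Big|\ \overline{\|v-w_n\|}-\bar e\ \Big|\le\frac{K}{n!}\Big(\int_0^Tb\,dt\Big)^n\,\bar e .
\end{equation}
Suppose that $u$ is smooth on $[0,T]$ and $\varepsilon>0$. Then a single $n=n(u,T,\varepsilon)$ gives $\bar e$ with relative error at most $\varepsilon$ for all sufficiently accurate $v=\PP v$ in a bounded set of $H^3$.

No computations are reported here. In a computer-assisted proof one would also have to enclose the errors made in evaluating $\PP$ and the norms, and to evaluate $c_0$ and $c_1$.

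\par\bigskip\noindent
\textbf{\large Appendix}
\par\smallskip\noindent
Throughout, $z=v-w$ and $(\cdot,\cdot)$ is the $L^2$ inner product. The indices $j,k$ are summed when repeated.

\step{Proof of (\ref{encl}) and (\ref{main}).}
Let $m=u_{0j}\nabla\theta_j$, with $u_0$ and its derivatives evaluated at $\theta$. Then
\[
\curl m=\partial_ku_{0j}\,\nabla\theta_k\times\nabla\theta_j=\Omega .
\]
For any vector $h$ we have $(q\times h)_j=(\partial_ku_{0j}-\partial_ju_{0k})h_k$. Hence
\begin{align*}
v\times\Omega&=\partial_ku_{0j}\big\{(v\cdot\nabla\theta_j)\nabla\theta_k-(v\cdot\nabla\theta_k)\nabla\theta_j\big\}
=-\big(q\times(v\cdot\nabla\theta)\big)_j\nabla\theta_j,\\
\partial_tm&=\nabla(u_0\cdot\partial_t\theta)+(q\times\partial_t\theta)_j\nabla\theta_j .
\end{align*}
With $f=(q\times r)_j\nabla\theta_j$ these give
\begin{equation}\label{key}
(q\times\partial_t\theta)_j\nabla\theta_j=v\times\Omega+f,\qquad \partial_tw=\PP(v\times\Omega+f).
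\end{equation}
Since $\PP(w\times\Omega)=-\PP(w\cdot\nabla w)$, the residual of $w$ is
\[
R:=\partial_tw+\PP(w\cdot\nabla w)=\PP(z\times\Omega+f),\qquad \|R\|\le b\eta+\rho .
\]
The essential point is that $R$ contains no derivative of $z$.

Next we use the relative energy argument \cite{Lions}. The function
\[
E=\tfrac12\|u_0\|^2-(u,w)+\tfrac12\|w\|^2\ \ge\ \tfrac12\|u-w\|^2
\]
vanishes at $t=0$, because $w(0)=u_0$. Test (\ref{euler}) with $w$ and use $(w,u\cdot\nabla w)=0$. For almost every $t$,
\[
E'=(w-u,R)-\big(w-u,(w-u)\cdot\nabla w\big)\le\|R\|\sqrt{2E}+2\lambda E .
\]
Gronwall's inequality for $\sqrt{2E+\delta}$, with $\delta\downarrow0$, yields
\begin{equation}\label{rel}
\|w-u\|(t)\le\int_0^t\|R(s)\|\exp\Big(\int_s^t\lambda\Big)ds\le y(t).
\end{equation}
The triangle inequality now gives (\ref{encl}).

Put $\mu(t)=\int_0^t(\lambda+b)$. We have $y'=\lambda y+b\eta+\rho$ and $\eta\le e+y$. Therefore $y'\le(\lambda+b)y+bg+\rho$ holds both for $g=\eta$ and for $g=e$. In either case
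\begin{equation}\label{volt}
y(t)\le\int_0^t(bg+\rho)(s)\exp\big(\mu(t)-\mu(s)\big)\,ds\le(K-1)\bar g+K\int_0^T\rho\,dt .
\end{equation}
Inserting $g=\eta$ in $e\le\eta+y$, and $g=e$ in $\eta\le e+y$, proves (\ref{main}).

For $v=\PP v$, call a divergence-free field $F$ \emph{frozen} if $\partial_tF=\curl(v\times F)$. The standard product and commutator estimates \cite{MB} give, for integers $i\ge2$,
\begin{equation}\label{moser}
\frac{d}{dt}\|F\|_{H^i}\le C_i\big(\|\nabla v\|_\infty\|F\|_{H^i}+\|F\|_\infty\|\nabla v\|_{H^i}\big).
\end{equation}
If $r=0$, then $\Omega$ is frozen by (\ref{key}). The case $i=2$ then shows that an $H^3$ bound on $v$ gives an $H^3$ bound on $w$, and hence a bound on $K$.

\step{Proof of (\ref{part}).}
The map $Y(\cdot,t)$ is a local diffeomorphism of the torus and is homotopic to the identity, so it is a diffeomorphism. Its inverse satisfies $\partial_t\theta+V\cdot\nabla\theta=0$ with $V=v(X(\theta,t),t)$. The first identity in (\ref{key}), applied to both $v$ and $V$, gives $f=(V-v)\times\Omega$. Since $x=Y(\theta,t)$, we have $|V-v|\le\ell\,|X-Y|\circ\theta$. A change of variables then gives $\rho\le b\ell J^{1/2}\chi$.

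Subtracting the integral equations for $Y$ and $\Phi$ yields
\[
|d-\chi|\le\|Y-\Phi\|\le p(t):=\int_0^t(\ell d+e)\,ds .
\]
The term $e$ is needed only when $\Phi$ is the map of $u$, which preserves volume. Put $Z=y+\gamma p$, so that $|(e+\gamma d)-(\eta+\gamma\chi)|\le Z$ and
\[
Z'\le\lambda y+b\eta+b\ell J^{1/2}\chi+\gamma\ell d+\gamma e .
\]
Let $c=\lambda+b+\ell+\gamma+b\ell J^{1/2}/\gamma$. Using $e\le\eta+y$ and $d\le\chi+p$ gives $Z'\le c\,(Z+\eta+\gamma\chi)$. Using $\eta\le e+y$ and $\chi\le d+p$ instead gives $Z'\le c\,(Z+e+\gamma d)$. Thus $Z$ is at most $K_\gamma-1$ times either of the two suprema in (\ref{part}), which proves both inequalities.

\step{Proof of (\ref{D}) and (\ref{scale}).}
By Ertel's theorem, $F\cdot\nabla\vartheta$ is advected whenever $F$ is frozen and $\vartheta$ is advected. Hence $Q_n=\Omega\cdot\nabla\vartheta_n$, and
\[
D_n=\nabla(\curl z\cdot\nabla\vartheta_n)\times\nabla\vartheta_n=\curl(G_n\curl z).
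\]

For a periodic field $\zeta(a)$ write $\theta^*\zeta=\zeta_j(\theta)\nabla\theta_j$. Since $\det\nabla\theta=1$, the calculation of $\curl m$ above shows that
\begin{equation}\label{pull}
(\curl\theta^*\zeta)\cdot\nabla\theta_j=(\curl\zeta)_j(\theta).
\end{equation}
In particular $\theta^*$ and its inverse preserve curl-free fields, which form the kernel of $\PP$. Both have $L^2$ norm at most $\kappa$. It follows that $\PP\theta^*$ is an isomorphism of the range of $\PP$, and that it and its inverse $\PP(\theta^*)^{-1}$ have norm at most $\kappa$.

Write $z=\PP\theta^*\zeta$ with $\zeta=\PP\zeta$. When the markers are the labels, (\ref{pull}) gives $D=\curl\theta^*(\curl\zeta)$. A second use of (\ref{pull}) gives $\tilde D=\curl\curl\zeta=-\Delta\zeta$. Thus $\beta=\|\zeta\|$ and $\kappa^{-1}\eta\le\beta\le\kappa\eta$. Now (\ref{scale}) follows from (\ref{main}).

\step{Proof of (\ref{iff}): sufficiency.}
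Take $k=3$, and let $G_n^0$ and $G^0$ denote initial values. The bound $M$ controls $K$, $\kappa$ and the $C^2$ norm of $G_n=(\nabla\theta)^TG_n^0(\theta)\nabla\theta$. The spanning condition then gives $G\ge\sigma I$ for some $\sigma>0$ independent of $v$. The identity $(D_n,\psi)=(z,\curl(G_n\curl\psi))$ shows that $\|D_n\|_{H^{-2}}\le C\eta$.

For the reverse bound, recall that $\|\curl\phi\|=\|\nabla\phi\|$ when $\phi=\PP\phi$. By the Lax--Milgram lemma there is $\phi=\PP\phi$ with $\curl(G\curl\phi)=z$ and $\|\nabla\phi\|\le\eta/\sigma$. Test this equation with $-\partial_i^2\phi$, using difference quotients. This gives
\[
\sigma\|\nabla\partial_i\phi\|\le\eta+\|\partial_iG\|_\infty\|\nabla\phi\|,
\]
so $\|\phi\|_{H^2}\le C\eta$. Therefore $\eta^2=(D,\phi)\le C\eta\|D\|_{H^{-2}}$. Both versions of $\mathcal D_{-2}$ are thus comparable to $\bar\eta$, and so to $\bar e$.

\step{Proof of (\ref{iff}): necessity.}
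Given a smooth field $\zeta=\PP\zeta$, we construct a false solution $v=\PP v$, with vorticity $\varpi$, from
\[
\partial_t\varpi=\curl(v\times\varpi)+h,\qquad \partial_th=\curl(v\times h),\qquad (\varpi,h)|_{t=0}=(\omega_0,\curl\zeta).
\]
By (\ref{moser}), the quantities $A_i=\|\varpi\|_{H^i}+\|h\|_{H^i}$ satisfy $A_i'\le C_i(1+A_2)A_i$. The usual energy method \cite{MB} therefore gives the following for $\zeta$ in a bounded subset of $C^\infty$. A smooth solution exists on a common interval $[0,T_0]$, and it is uniformly bounded in every $C^k$. The choice $\zeta=0$ gives $u$.

The field $\varpi-th$ is frozen and starts from $\omega_0$, so it equals $\Omega$. Also $h=\curl\theta^*\zeta$. Hence $z=t\,\PP\theta^*\zeta$, and (\ref{main}) shows that $\bar e$ is comparable to $\|\zeta\|$. Moreover
\[
D_n=t\,\nabla(h\cdot\nabla\vartheta_n)\times\nabla\vartheta_n .
\]
The cross product of the gradients of two advected scalars is frozen \cite{DGH}. So $D_n/t$ is frozen, with initial value $\curl(G_n^0\curl\zeta)$. Frozen transport by these velocities is a uniformly bounded isomorphism in each $H^s$ norm.

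Any sequence of smooth fields $\zeta$ can be rescaled so that it tends to zero in $C^\infty$. If $\mathcal D_s$ measures the error, there is consequently a constant $C$ such that
\begin{equation}\label{static}
C^{-1}\|\zeta\|\le\sum_n\|\curl(G_n^0\curl\zeta)\|_{H^s}\le C\|\zeta\|
\end{equation}
for all smooth $\zeta=\PP\zeta$. For the second version of $\mathcal D_s$ the sum goes inside the norm.

Choose unit vectors $\xi\perp\tau$ and a smooth $\psi\ne0$ supported in a small ball about $x_0$. Put
\[
\zeta=\nu^{-1}\curl\big(\psi\,\tau\cos(\nu\xi\cdot x)\big).
\]
The leading terms of $\zeta$ and $\curl(G_n^0\curl\zeta)$ as $\nu\to\infty$ are
\[
-\psi\,(\xi\times\tau)\sin(\nu\xi\cdot x)\qquad\mbox{and}\qquad-\nu^2\psi\,(\xi\times G_n^0\tau)\sin(\nu\xi\cdot x).
\]
The other terms have the same form, with a sine or cosine and lower powers of $\nu$. For a smooth amplitude $\alpha$ supported in the ball, Parseval's identity gives $\nu^{-s}\|\alpha\sin(\nu\xi\cdot x)\|_{H^s}\to\|\alpha\|/\sqrt2$, and likewise for the cosine. Hence
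\[
\nu^{-s-2}\,\frac{\|\curl(G_n^0\curl\zeta)\|_{H^s}}{\|\zeta\|}\to\frac{\|\psi\,\xi\times G_n^0\tau\|}{\|\psi\|},
\]
and the same holds with $G^0$ in place of $G_n^0$. There are three cases.
\begin{itemize}
\item If $s<-2$, or if all the markers are constant, the lower bound in (\ref{static}) fails.
\item If $s>-2$ and some $\nabla\vartheta_n(x_0,0)\neq0$, take $\tau$ along it and $\psi(x_0)\ne0$. Then $G_n^0\tau$ and $G^0\tau$ have positive components along $\tau$ at $x_0$, so neither is parallel to $\xi$. The upper bound fails.
\item If $s=-2$ and the gradients do not span at $x_0$, take $\tau$ orthogonal to all of them. The limit above tends to zero as the ball shrinks, so the lower bound fails.
\end{itemize}
This proves (\ref{iff}).

\step{The number of markers.}
Spanning needs $N\ge3$, and the labels attain this. A periodic marker has a critical point, so periodic markers need $N\ge4$. With $S=4+(2+\cos x_1)\cos x_2$, the four functions
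\[
S\cos x_3,\qquad S\sin x_3,\qquad (2+\cos x_1)\sin x_2,\qquad \sin x_1
\]
embed $\mathbb T^3$ in $\mathbb R^4$, so their gradients span.

The false solution above has $D_n\equiv0$ and $\bar e>0$ whenever $\zeta\ne0$ and $\curl\zeta$ is orthogonal to every initial gradient. For two periodic markers with $\nabla\vartheta_1\times\nabla\vartheta_2\not\equiv0$, take $\zeta=\PP(\vartheta_1\nabla\vartheta_2)$. Otherwise, and also when $N=1$, the gradients are everywhere parallel. Then take $\zeta=\PP(\psi\nabla\vartheta_n)$, with $\psi$ supported where $\nabla\vartheta_n\ne0$ and $\nabla\psi\times\nabla\vartheta_n\not\equiv0$. If all the markers are constant, any $\zeta\ne0$ will do.

\step{Proof that (\ref{cert}) excludes a singularity.}
Let $u$ be the maximal smooth solution, with $u_0\ne0$, and put $U=\|u\|_{H^3}$. Then $U'\le C\|\nabla u\|_\infty U$, and $u$ continues while $U$ is bounded \cite{MB}. With the heat semigroup $\mathcal H_\delta=\exp(\delta\Delta)$, write
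\[
u=\mathcal H_\delta w+\mathcal H_\delta(u-w)+(1-\mathcal H_\delta)u .
\]
Apply the maximum principle to the first term, and the Cauchy--Schwarz inequality to the Fourier series of the other two. By (\ref{rel}),
\[
\|\nabla u\|_\infty\le\|\nabla w\|_\infty+C\big(\delta^{-5/4}y+\delta^{1/4}U\big)\qquad\mbox{for all }\delta>0 .
\]
Optimizing in $\delta$ gives $\|\nabla u\|_\infty\le\|\nabla w\|_\infty+C'y^{1/6}U^{5/6}$. With $L=\int_0^t\|\nabla w\|_\infty$ we obtain
\[
\frac{d}{dt}\big(U\exp(-CL)\big)^{-5/6}\ge-\tfrac56CC'\,y^{1/6}\exp(\tfrac56CL).
\]
So (\ref{cert}), with $c_0=\frac56CC'$ and $c_1=\frac56C$, keeps $U$ bounded on $[0,T]$. For the converse statement, $K\le\exp(3L(T))$ is bounded, and (\ref{volt}) with $g=e$ gives $\bar y\to0$.

\step{Proof of (\ref{iter}).}
Put $g_i=\exp(-\mu)\|w_i-u\|$. Apply (\ref{rel}) and (\ref{volt}) with $w_{i-1}$ in place of $v$. This gives $g_i(t)\le\int_0^tb\,g_{i-1}\,ds$. Since $g_0\le\bar e$, induction yields $g_n\le\bar e\,(\int_0^tb)^n/n!$, and (\ref{iter}) follows.

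Now let $u$ be smooth and let $\bar e\to0$, with $v=\PP v$ bounded in $H^3$. For fixed $n$, the fields $w_1,\dots,w_n$ are bounded in $H^3$ by (\ref{moser}). They therefore tend to $u$ in $L^2$ by the estimate just proved, and in $C^1$ by interpolation, uniformly in time. So $\lambda$ and $b$ tend to their values for $u$, which do not depend on $n$. It suffices to choose $n$ so that the factor in (\ref{iter}), evaluated for $u$, is less than $\varepsilon$.

\step{The residual is not a two-sided estimator.}
Let $u=(\sin x_2,0,0)$ and $v=u+\varepsilon t\,(0,0,\sin\nu x_i)$, with $\nu\in\mathbb N$ and $\varepsilon=\exp(-\nu)$. Then $v\to u$ in $C^\infty$, and $\bar e$ is a constant multiple of $\varepsilon T$. The residual $\partial_tv+\PP(v\cdot\nabla v)$ has only a third component, equal to
\[
\varepsilon(\sin\nu x_1+\nu t\sin x_2\cos\nu x_1)\quad(i=1),\qquad\qquad \varepsilon\sin\nu x_2\quad(i=2).
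\]
The ratio of its $H^s$ norm to $\bar e$ is of order $\nu^{s+1}$ in the first case and $\nu^s$ in the second. This remains true if the residual is first integrated in time. No $s$ keeps both ratios away from $0$ and $\infty$. By contrast, (\ref{main}) holds for both families with $\rho=0$ and $K$ bounded.

\step{The exponential is necessary.}
For a suitable integer $n>1$, the planar Euler equations linearized at $u_0=(\sin nx_2,0,0)$ have a smooth real eigenfunction $\phi=\PP\phi$ with an eigenvalue $\sigma>0$ \cite{FSV}. Let $v$ be the planar solution with datum $u_0+\varepsilon\phi$, and advect the labels exactly. Fix $T$ and let $\varepsilon\to0$. Then $v\to u_0$ in $C^\infty$ on $[0,T]$, and $K\to\exp(3nT/2)$.

The field $u_0+\varepsilon\exp(\sigma t)\phi$ has residual $O(\varepsilon^2)$, so the relative energy argument shows that it is within $O(\varepsilon^2)$ of $v$. On the other hand, Weber's formula for $v$ gives $z=\varepsilon\PP\theta^*\phi$, and $\|\nabla\theta\|_\infty\le1+nT+o(1)$. Therefore
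\[
\liminf_{\varepsilon\to0}\ \bar e/\bar\eta\ \ge\ \frac{\exp(\sigma T)}{1+nT}.
\]
For large $T$ this exceeds a fixed positive power of $K$.

\begin{thebibliography}{99}\itemsep -1mm

\bibitem{blowup} OpenAI, \textit{Finite time blowup for the Euler equation}, preprint (2026); L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \textit{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.

\bibitem{DGH} C. R. Doering, J. D. Gibbon and D. D. Holm, \textit{A new diagnostic for the relative accuracy of Euler codes}, arXiv:1002.2961.

\bibitem{GH} J. D. Gibbon and D. D. Holm, \textit{Stretching \& folding diagnostics in solutions of the three-dimensional Euler \& Navier-Stokes equations}, arXiv:1012.3597. The difficulty of computing the tracers accurately is pointed out there.

\bibitem{CCRT} S. I. Chernyshenko, P. Constantin, J. C. Robinson and E. S. Titi, \textit{A posteriori regularity of the three-dimensional Navier-Stokes equations from numerical computations}, J. Math. Phys. \textbf{48}, 065204 (2007). The Euler equations are also treated.

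\bibitem{MP} C. Morosi and L. Pizzocchero, \textit{On approximate solutions of the incompressible Euler and Navier-Stokes equations}, arXiv:1104.3832; see also arXiv:1405.3421.

\bibitem{related} The qualitative fact that conservation of circulation implies the Euler equations is known; see J. Ginibre, M. Le Berre and Y. Pomeau, arXiv:1904.02387. V. Armegioiu, \textit{A converse to the relative energy inequality for incompressible Euler flows}, arXiv:2612.45491, obtains the distance from a given field to the set of attainable velocities by optimizing over all comparison fields. Here one explicit comparison field suffices, up to the factor $K$. Estimating errors through a reconstructed field is a familiar idea for parabolic problems; see C. Makridakis and R. H. Nochetto, SIAM J. Numer. Anal. \textbf{41}, 1585--1594 (2003).

\bibitem{weber} The formulas in (\ref{w}) go back to Weber and Cauchy. Iteration of Weber's formula is the basis of the local existence proof in P. Constantin, \textit{An Eulerian-Lagrangian approach for incompressible fluids: local theory}, J. Amer. Math. Soc. \textbf{14}, 263--278 (2001). Recovering the velocity from computed labels is also used as a numerical scheme; see X.-Y. Yin, O. Mercier, B. Yadav, K. Schneider and J.-C. Nave, arXiv:1910.10841, and X.-Y. Yin, K. Schneider and J.-C. Nave, J. Comput. Phys. \textbf{477}, 111876 (2023).

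\bibitem{BGT} For a criterion in low-order norms for viscous flow, see A. Brunk, J. Giesselmann and T. Tscherpel, \textit{A posteriori existence of strong solutions to the Navier-Stokes equations in 3D}, arXiv:2509.25105.

\bibitem{Lions} P.-L. Lions, \textit{Mathematical Topics in Fluid Mechanics}, Vol. 1, Oxford University Press (1996), \S4.4. The form of $E$ used here also appears in the paper by Armegioiu cited in \cite{related}.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \textit{Vorticity and Incompressible Flow}, Cambridge University Press (2002), Chapter 3.

\bibitem{FSV} S. Friedlander, W. Strauss and M. Vishik, \textit{Nonlinear instability in an ideal fluid}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14}, 187--209 (1997).

\end{thebibliography}
\end{document}
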